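\documentclass[12pt]{article}
\begin{document}

\begin{center}
{\large \bf On limits for the decay $\pi^{0}\rightarrow\gamma + X$ from hadronic
absorption of a light gauge boson in neutrino experiments}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A long-lived gauge boson $X$ that couples only to quarks is absorbed by nucleons
about a thousand times more often than it converts to $\pi^0$ by the Primakoff
effect. We use this to derive new limits from published neutrino data. For quark
couplings proportional to the electric charges, the reaction
$X+p\rightarrow\pi^{+}+n$ in LSND gives
$Br(\pi^{0}\rightarrow\gamma+X)<1.3\times10^{-7}$ for $M_X\leq100$ MeV. Below
30 MeV this is about 300 times stronger than the best previous direct limit. For
arbitrary ratios of the vector couplings, the BEBC beam dump gives about
$6\times10^{-7}$. For $0.1<M_X<5$ MeV and a boson that survives the flight from the
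Sun, deuteron break-up in SNO improves the first limit to $5\times10^{-10}$.
\end{abstract}

\section{Introduction}

An additional $U(1)$ gauge symmetry may have a boson $X$ lighter than the pion. If
$X$ couples to quarks, it is emitted in the decay $\pi^0\rightarrow\gamma+X$
\cite{DI}. If it has no direct coupling to leptons, it can cross a thick shield
before decaying. This is the case studied here. We write
$B=Br(\pi^{0}\rightarrow\gamma+X)$.

The Crystal Barrel experiment found $B<3\times10^{-4}$ at small $M_X$ \cite{CB}.
Gninenko and Krasnikov \cite{GK} proposed to detect $X$ in a neutrino beam through
the Primakoff conversion $X+Z\rightarrow\pi^0+Z$, and predicted a tenfold gain for
$M_X\leq10$ MeV. NOMAD carried out this search and obtained
$B<(3.3$ to $1.9)\times10^{-5}$ for $M_X<120$ MeV \cite{NOMAD}. A missing-mass search
by NA62 later reached branching ratios of order $10^{-7}$, but it covers only
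$30<M_X<130$ MeV because of the $\pi^0\rightarrow2\gamma$ background \cite{NA62}. To
our knowledge the NOMAD result is still the best direct limit below 30 MeV.

There are also indirect constraints. Neutron scattering \cite{BE} requires a
coupling to the neutron. Supernova cooling \cite{RR} excludes a band of much smaller
couplings than those considered here. Weak decays with emission of a longitudinal
$X$, above all $K\rightarrow\pi X$, give bounds that in many models are stronger than
any direct search, ours included \cite{DLP}. The kaon bounds depend on the couplings
to heavier quarks and on how the anomalies are cancelled. The limits derived below
involve the $u$ and $d$ couplings and the lifetime of $X$.

In this paper we replace Primakoff conversion by the absorption of $X$ on nucleons,
and show that existing data then improve the NOMAD limit by two to five orders of
magnitude. Several ingredients come from earlier work. The use of the neutral to
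charged current ratio was suggested, without a calculation, at the end of
\cite{GK}, and hadronic absorption was the signature in early axion searches
\cite{BEBC}. LSND has been used as a $\pi^0$ source in searches for vector bosons
that decay in the detector \cite{BPR,EHKT}. The 5.5 MeV solar line was proposed as an
axion source in \cite{RS}, and studied for vector bosons that scatter on electrons in
\cite{DLNY}. Deuteron break-up in SNO was applied to axions in \cite{BHL}, and later
to scalars and light dark matter \cite{SNOother}. What is new here is the
pion-production signature in LSND and the three limits on a leptophobic vector boson.

Section 2 fixes the couplings and the decay kinematics. Sections 3 and 4 give the
exclusive and total absorption cross sections. Sections 5, 6 and 7 apply them to
LSND, BEBC and SNO, and section 8 summarises the results.

\section{$X$-boson couplings, lifetime and polarisation}

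We take vector couplings,
\begin{equation}
L=eX^{\mu}\sum_q\varepsilon_q\,\bar q\gamma_{\mu}q .
\end{equation}
The nucleon charges are $\varepsilon_p=2\varepsilon_u+\varepsilon_d$ and
$\varepsilon_n=\varepsilon_u+2\varepsilon_d$. The light-quark current equals
$\varepsilon_1J^{(1)}_\mu+\varepsilon_0J^{(0)}_\mu$, where
\begin{equation}
J^{(1)}_\mu=\frac{\bar u\gamma_\mu u-\bar d\gamma_\mu d}{2},\quad
J^{(0)}_\mu=\frac{\bar u\gamma_\mu u+\bar d\gamma_\mu d}{6},\quad
\varepsilon_{1}=\varepsilon_p-\varepsilon_n,\quad
\varepsilon_{0}=\varepsilon_p+\varepsilon_n .
\label{iso}
\end{equation}
The photon has $\varepsilon_1=\varepsilon_0=1$. Our reference case is that of section
4 of \cite{GK}, with couplings proportional to the electric charges, so that
$\varepsilon_n=0$. The branching ratio is \cite{DI}
\begin{equation}
B=2\varepsilon_p^2\Delta,\qquad \Delta=(1-r)^3,\qquad r=M_X^2/m_\pi^2 ,
\label{br}
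\end{equation}
and we define $\alpha_X=\alpha\varepsilon_p^2$.

Loops induce a coupling $e\chi$ to electrons. For $M_X$ well above $2m_e$ a boson of
momentum $k$ has the decay length $\ell=3k/(\alpha\chi^2M_X^2)$. Each limit below
assumes that $\ell$ is large compared with the distance to the detector. In the
scheme of \cite{GK}, $\chi$ comes from a quark loop that vanishes at zero momentum.
In the reference case it is then fixed by the slope of the hadronic vacuum
polarisation, $\chi\approx0.01\,\varepsilon_p(M_X/{\rm GeV})^2$, which gives
\begin{equation}
\ell\approx\frac{8\times10^{5}\ {\rm m}}{\varepsilon_p^2}\;
\frac{k/{\rm MeV}}{(M_X/{\rm MeV})^6}.
\label{len}
\end{equation}

Photon data determine only the absorption of transverse bosons, so we need the
polarisation of $X$ in the laboratory. Let $E$ be the energy of $X$. Let
$p_\parallel$ and $p_\perp$ be the components of the pion momentum along and across
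the $X$ direction, and put $z=(E+k)/(E_\pi+p_\parallel)$. The mass-shell condition
for the decay photon gives
\begin{equation}
p_\perp^2=m_\pi^2\,\frac{(1-z)(z-r)}{z^2}\leq m_\pi^2\,\frac{1-z}{z}.
\label{pt}
\end{equation}
In the $X$ rest frame the pion has momentum $p'=(m_\pi^2-M_X^2)/2M_X$, and the spin
projection of $X$ on this direction is $\pm1$. The boost to this frame leaves
$p_\perp$ unchanged, so the angle $\omega$ to the laboratory helicity axis obeys
$\sin\omega=p_\perp/p'$. Helicity zero has probability $\frac12\sin^2\omega$. The
transverse fraction is therefore
\begin{equation}
P_T=1-\frac{2M_X^2p_\perp^2}{(m_\pi^2-M_X^2)^2}\geq\frac12 .
\label{pol}
\end{equation}
Different helicities do not interfere in a rate integrated over azimuth on an
unpolarised target. Dropping the longitudinal bosons can thus only lower the signal.

\section{Method of search and cross sections for $X$ absorption}

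By (\ref{iso}), every photonuclear reaction has an $X$-induced counterpart. We use
two whose final states have already been counted in neutrino detectors.

The first is
\begin{equation}
X+p\rightarrow\pi^++n .
\label{reac}
\end{equation}
In a scintillator the pion stops and decays through
$\pi^+\rightarrow\mu^+\rightarrow e^+$. One sees a prompt signal, a positron about
2 $\mu$s later, and a neutron capture. This is the signature of
$\bar\nu_\mu p\rightarrow\mu^+n$.

The measured cross section of $\gamma p\rightarrow\pi^+n$ is about 55, 120, 170 and
210 $\mu$b at 160, 200, 240 and 270 MeV \cite{MAID}. In this interval we use the
lower envelope
\begin{equation}
\sigma_0(E)=(55+1.25x)\ \mu{\rm b},\qquad x=E/{\rm MeV}-160 .
\label{sig0}
\end{equation}
Let $A_\gamma$ be the photoproduction amplitude and $A_S$ its isoscalar part. For a
light transverse $X$, eq.~(\ref{iso}) gives the amplitude
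$\varepsilon_1A_\gamma+2\varepsilon_nA_S$. In the reference case the cross section
is therefore $\varepsilon_p^2$ times that of the photon, up to corrections of order
$r$. These are at the per cent level for $M_X\leq10$ MeV.

At larger masses we use the threshold behaviour of the multipoles \cite{CGLN}. At
fixed total centre-of-mass energy, the transverse cross section is a sum of squared
multipoles divided by the boson momentum $k^*$. Electric dipole amplitudes stay
finite as $k^*\rightarrow0$, magnetic dipole and electric quadrupole amplitudes are
proportional to $k^*$, and higher ones are small here. The terms thus scale as $1/k^*$
or as $k^*$, and we give all of them the less favourable factor $k^*$. Relative to a
photon this factor is $k/E_\gamma$, with $E_\gamma=E+M_X^2/2m_p$. Since
$\sigma_0(E)/E$ increases with $E$, in this approximation
\begin{equation}
\sigma_T(Xp\rightarrow\pi^+n)\geq\xi^2\varepsilon_p^2\,v\,\sigma_0(E),\qquad v=k/E ,
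\label{sigpi}
\end{equation}
with $\xi=1$ in the reference case.

For other couplings the triangle inequality gives
$\xi=|1-\varepsilon_n/\varepsilon_p|-2s|\varepsilon_n/\varepsilon_p|$ whenever this
is positive. Here $s=|A_S|/|A_\gamma|\approx0.1$ is small because $A_S$ is a nucleon
recoil effect \cite{CGLN}. The reaction is insensitive near
$\varepsilon_n=\varepsilon_p$, a case covered in section 6.

The second reaction is $X+d\rightarrow p+n$ at a few MeV, an electric dipole
transition. By Siegert's theorem its operator is fixed by the charges. The nucleon
coordinates measured from the centre of mass sum to zero, so in any nucleus
\begin{equation}
{\bf D}_X=e\varepsilon_p\sum_{p}{\bf r}_i+e\varepsilon_n\sum_{n}{\bf r}_i
=\varepsilon_1{\bf D}_\gamma .
\end{equation}
At long wavelengths the transverse matrix element does not depend on $k$. An emission
rate then contains a phase-space factor $v$, and an absorption cross section contains
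a flux factor $1/v$:
\begin{equation}
\Gamma_T=\varepsilon_1^2\,v\,\Gamma_\gamma^{E1},\qquad
\sigma_T=\varepsilon_1^2\,\sigma_\gamma^{E1}/v .
\label{e1}
\end{equation}

\section{Total cross section for $X$ absorption in matter}

On a nucleus of zero isospin the two currents in (\ref{iso}) do not interfere in the
total cross section. Above a few GeV they are dominated by the $\rho$ and $\omega$
mesons, which have equal hadronic cross sections and squared couplings in the ratio
of about $9:1$ \cite{Bauer}. Omitting the strange quark, which adds a positive term,
the cross section per nucleon is
\begin{equation}
\sigma_X\simeq\sigma_1\left(\varepsilon_1^2+\varepsilon_0^2/9\right).
\end{equation}
The photon cross section is 115 $\mu$b, about three quarters of it is isovector, and
shadowing in a light nucleus gives a factor of about 0.8 \cite{Bauer}. Hence
$\sigma_1\simeq70\ \mu$b.

The Cauchy--Schwarz inequality gives
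$4\varepsilon_p^2=(\varepsilon_1+\varepsilon_0)^2\leq
10(\varepsilon_1^2+\varepsilon_0^2/9)$. For any ratio of the couplings, therefore,
\begin{equation}
\sigma_X\geq0.4\,\varepsilon_p^2\sigma_1=14\ \mu{\rm b}\times B/\Delta .
\label{tot}
\end{equation}
No choice of couplings allows the $\pi^0$ decay and switches off the absorption.

In the reference case the coefficient in (\ref{tot}) becomes 39 $\mu$b. The Primakoff
cross section on lead is $(4$ to $7)\ \mu{\rm b}\times B$ between 5 and 50 GeV
\cite{GK}, or $(0.02$ to $0.03)\ \mu{\rm b}\times B$ per nucleon. Absorption is more
than a thousand times larger.

The shielding nevertheless remains transparent. The photonuclear cross section above
pion threshold stays below 0.6 mb per nucleon. For $|\varepsilon_{0,1}|<10^{-2}$, which
we assume throughout, the mean free path in iron exceeds 10 km.

\section{Rate of $X+p\rightarrow\pi^++n$ in the LSND detector}

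LSND was a tank of CH$_2$ placed 30 m from an 800 MeV proton beam stop, at $12^\circ$
to the beam. Its fiducial volume held $N_p=7.4\times10^{30}$ free protons
\cite{LSNDosc}. We count only events on these protons, and only for $160<E<270$ MeV.
Absorption on carbon would increase the signal.

\subsection*{Flux}

LSND calculated that, if every $\pi^0$ decayed to $\nu_\mu\bar\nu_\mu$, the
time-integrated $\nu_\mu$ flux above 123 MeV would be
$(6.5\pm1.6)\times10^{14}$ cm$^{-2}$ \cite{LSNDpi}. A light $X$ has the same decay
kinematics. That calculation modelled the $\pi^0$ on the $\pi^+$, whereas isospin
gives $N(\pi^0)\simeq[N(\pi^+)+N(\pi^-)]/2$. To be safe we halve the flux and use
$\Phi=3.25\times10^{14}$ cm$^{-2}$.

Only pions moving within about $30^\circ$ of the detector direction contribute at
these energies, and we treat their yield as uniform in this cone. A pion of kinetic
energy $T$ and momentum $p$ then gives a flat $X$ spectrum between
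\begin{equation}
E_\pm=\frac12\left[(1+r)E_\pi\pm(1-r)p\right].
\end{equation}
Its contributions to the normalising flux and to the signal are
\begin{equation}
w=\frac{\max[0,\,(E_\pi+p)/2-123\ {\rm MeV}]}{p},\qquad
Y=\frac{S(E_+)-S(E_-)}{(1-r)p}.
\label{wY}
\end{equation}
Here $S=(55x+0.625x^2)\ \mu$b\,MeV is the integral of (\ref{sig0}), with $x$ set to
0 below the energy window and to 110 above it.

We model the forward pions by a Gaussian in $T$ with mean 275 MeV and width 130 MeV
(compare \cite{EHKT}), cut off at 600 MeV. Averages are taken with the midpoint rule
in 50 MeV steps, with the weights $f$ of Table 1. They give $\langle w\rangle=0.67$
and, for a light boson, $\langle Y\rangle=32\ \mu$b. The effective pion flux is
\begin{equation}
n_0=\Phi/\langle w\rangle=4.8\times10^{14}\ {\rm cm}^{-2}.
\end{equation}

\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{3.5pt}
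\begin{tabular}{l|cccccccccccc}
$T$ (MeV)&25&75&125&175&225&275&325&375&425&475&525&575\\ \hline
$100f$&2.5&4.8&8.1&11.7&14.6&15.7&14.6&11.7&8.1&4.8&2.5&1.1\\
$w$&0&0.39&0.53&0.61&0.67&0.71&0.74&0.77&0.79&0.81&0.82&0.83\\
$Y$ ($\mu$b)&0&11.2&38.6&48.8&40.8&35.2&31.0&27.7&25.0&22.9&21.1&19.5
\end{tabular}
\caption{\em Pion weights and the quantities (\ref{wY}) for $M_X\ll m_\pi$.}
\end{table}

\subsection*{Efficiency}

The inclusive muon sample of \cite{LSNDmu} required a prompt signal below 70 MeV of
electron-equivalent energy, followed by a decay electron within 80 cm. No particle
identification was applied to the prompt signal. The efficiency was 0.28. It includes
a factor 0.922 for $\mu^-$ capture, which is absent for $\mu^+$, so we start from 0.30.

We first check the energy cut. In (\ref{reac}),
$T_\pi+T_n=E-141\ {\rm MeV}\leq129$ MeV, and the decay muon adds 4 MeV. For electrons,
35\% of the light is scintillation and 65\% is of Cherenkov origin. The Cherenkov
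threshold is at a Lorentz factor $\gamma_0=1.37$ \cite{LSNDmu}. These pions ionise at
least as strongly as electrons, so the Frank--Tamm formula gives
\begin{equation}
E_{vis}\leq0.35\times133\ {\rm MeV}+0.65\,m_{\pi^+}\int_{1.37}^{1.92}
\left(1-\frac{\gamma_0^2-1}{\gamma^2-1}\right)d\gamma\simeq69\ {\rm MeV}.
\end{equation}
All events in our window therefore lie below the cut.

The pion must also stop without being lost. The cross section for absorption and
charge exchange on carbon is at most about 0.2 b at these energies \cite{Ashery},
which corresponds to a mean free path of 1.4 m. The pion range is 45 cm at 129 MeV
and is convex in the energy. The mean kinetic energy is about 60 MeV, so the mean path
is below 21 cm and the survival probability exceeds 0.85.

Finally, the tracks are longer than in neutrino events, which affects the distance
cut and the neutron tag. We allow a factor 0.8 for this. It is an assumption, since
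its calculation needs a detector simulation. The total efficiency is
$\eta=0.30\times0.85\times0.8\simeq0.20$.

\subsection*{Limit}

Equations (\ref{br}), (\ref{sigpi}) and (\ref{wY}) give
\begin{equation}
N_X\geq B\,n_0N_p\,\eta\,\xi^2\varepsilon_p^2\,P_Tv\,\langle Y\rangle
=3.6\times10^{14}\,\frac{\xi^2B^2}{\Delta}\,P_Tv\,
\frac{\langle Y\rangle}{\mu{\rm b}} .
\end{equation}
We take the smallest values of $v$ and $P_T$ in the window. Thus $v$ is evaluated at
160 MeV. For a light boson $z\geq0.22$, so (\ref{pt}) gives
$p_\perp^2\leq3.6\,m_\pi^2$ and (\ref{pol}) gives $P_T\geq1-7.2\,r/(1-r)^2$. Above
about 33 MeV we use $P_T=1/2$.

LSND measured how many events of the muon sample contain a neutron. After
subtraction of the $\bar\nu_\mu$ reactions, these make up $(1.0\pm2.4)\%$ of the
$\nu_\mu$--carbon events \cite{LSNDmu}. The number of the latter follows from the
published cross section, flux, number of carbon nuclei and efficiency:
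\begin{equation}
(10.6\times10^{-40}\,{\rm cm}^2)(2.03\times10^{12}\,{\rm cm}^{-2})
(3.65\times10^{30})(0.28)=2.2\times10^3 .
\end{equation}
There are thus $22\pm53$ remaining events with a neutron. We assign all of them to
$X$, although $\nu_\mu$ scattering also ejects neutrons. The prescription of
\cite{FC} gives $N_X<110$ at 90\% C.L., and hence
\begin{equation}
B<\frac{5.6\times10^{-7}}{\xi}
\left(\frac{\Delta}{P_Tv\,\langle Y\rangle/\mu{\rm b}}\right)^{1/2}.
\label{lsnd}
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{l|ccccc}
$M_X$ (MeV)&$\leq10$&30&60&80&100\\ \hline
$\Delta$&1&0.86&0.52&0.27&0.092\\
$\langle Y\rangle$ ($\mu$b)&32&34&41&48&39\\
$P_T$&0.96&0.60&0.5&0.5&0.5\\
$v$&1&0.98&0.93&0.87&0.78\\ \hline
limit on $10^{7}B$&1.0&1.2&0.92&0.64&0.43\\
limit on $10^{7}\varepsilon_p^2$&0.5&0.7&0.9&1.2&2.3
\end{tabular}
\caption{\em The LSND limit (\ref{lsnd}) in the reference case.}
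\end{table}

Table 2 gives the values. The limit stays below $1.3\times10^{-7}$ for all
$M_X\leq100$ MeV. At the limiting couplings, (\ref{len}) gives $\ell>400$ m, so decays
in flight are unimportant.

The limit depends only on the square root of each input. The following changes show
its sensitivity for a light boson.
\begin{itemize}
\item Table 1 has $Y/w\geq23\ \mu$b at every $T\geq75$ MeV, against the 48 $\mu$b
used. Any other pion spectrum in this range weakens the limit by less than a factor
1.5.
\item One may discard the flux of \cite{LSNDpi} and the forward peaking of the pions,
and set $n_0$ equal to the isotropic flux from stopped $\pi^+$,
$1.26\times10^{14}$ cm$^{-2}$ \cite{LSNDosc}. This costs a factor 2.
\item The LSND neutron analysis has been disputed \cite{HARP}. Ignoring the neutron
tag and assigning the whole muon sample of about 2500 events to $X$ costs a factor 5.
\end{itemize}
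Even with the last two changes made together, the limit is 30 times stronger than
that of NOMAD.

\section{Rate of $X$ absorption in the BEBC beam dump experiment}

At high energy an absorbed $X$ gives a hadronic shower with no lepton and no missing
transverse momentum. This was the axion signature in the 400 GeV beam dump
experiments. The BEBC result, as quoted by the Particle Data Group, is
$\sigma_{prod}\,\sigma_{int}<2\times10^{-67}$ cm$^4$ \cite{BEBC}. We interpret it with
the usual convention of those searches, that the new particle is produced with the
$\pi^0$ spectrum, and we take a shower threshold of 10 GeV. We then need the ratio
$\kappa$ of the $X$ flux to the flux of such a particle at equal production rates.

Forward pion yields at 400 GeV are described by \cite{Ath}
\begin{equation}
\frac{d^2N}{dp\,d\Omega}\propto p^2e^{-p/p_1}e^{-Cp^2\theta^2},\qquad
p_1\simeq(35\mbox{ to }42)\ {\rm GeV},\quad C\simeq5\ {\rm GeV}^{-2}.
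\end{equation}
At these energies $z$ is the energy fraction of $X$, and $z=r+(1-r)u\geq u$ with $u$
uniform on $[0,1]$. We keep only decays with $u>1/4$ and $p>40$ GeV, for which
$E>10$ GeV. The first condition retains 75\% of the forward flux and the second about
88\%.

The decay shifts the transverse momentum in the Gaussian by $p_\perp$. By convexity of
the exponential, the average over decays reduces the yield at a given angle by a
factor no smaller than $\exp(-C\langle p_\perp^2\rangle)$. From (\ref{pt}),
\begin{equation}
\langle p_\perp^2\rangle\leq\frac43\,m_\pi^2\int_{1/4}^1\frac{1-u}{u}\,du
=0.85\,m_\pi^2 ,
\end{equation}
so this factor exceeds 0.92. Altogether $\kappa\geq0.6$.

The inclusive $\pi^0$ cross section is $\sigma_{\pi^0}=127$ mb \cite{NA27}. We insert
(\ref{tot}) into $B\sigma_{\pi^0}\kappa P_T\sigma_X<2\times10^{-67}$ cm$^4$ and obtain
\begin{equation}
B<4.3\times10^{-7}\sqrt{\Delta/P_T}\leq6.1\times10^{-7}\sqrt{\Delta}.
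\label{bebc}
\end{equation}
This holds for any $\varepsilon_n/\varepsilon_p$, including a boson coupled to baryon
number, and for any $M_X<m_\pi$. In the reference case the first coefficient becomes
$2.6\times10^{-7}$, which supports (\ref{lsnd}) with independent data. Because
(\ref{bebc}) rescales a published bound rather than an event count, its normalisation
is less certain than that of (\ref{lsnd}).

\section{Rate of $X+d\rightarrow p+n$ in the SNO detector}

Practically every deuteron formed in the Sun is burnt in
$p+d\rightarrow{}^3{\rm He}+\gamma$ with $E_\gamma=5.49$ MeV. The rate of this reaction
is fixed by the $pp$ neutrino flux,
$\Phi_{pp}=6.0\times10^{10}$ cm$^{-2}$s$^{-1}$ \cite{SSM}. Electric dipole capture
accounts for a fraction $f_{E1}\simeq0.4$ at zero energy, and for more at solar
energies \cite{Schmid}. We keep only this part.

The electric dipole cross section of the deuteron is given by the effective range
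formula \cite{BL},
\begin{equation}
\sigma_\gamma^{E1}=\frac{8\pi\alpha R^2}{3(1-r_t/R)}\,
\frac{[E_b(E-E_b)]^{3/2}}{E^3}.
\end{equation}
With $E_b=2.22$ MeV, $R=4.32$ fm and $r_t=1.76$ fm it slightly exceeds 2.2 mb at
$E=5.49$ MeV.

The two factors of $v$ in (\ref{e1}) cancel between production and detection. The
break-up rate per deuteron on the Earth is therefore
\begin{equation}
R_X\geq\varepsilon_1^4f_{E1}\Phi_{pp}\,\sigma_\gamma^{E1}e^{-L/\ell}
=5.3\times10^{-17}\,\varepsilon_1^4\,e^{-L/\ell}\ {\rm s}^{-1},
\end{equation}
where $L=1.5\times10^{11}$ m.

We use this for $0.1<M_X<5$ MeV, where plasma effects are negligible and $v>0.4$. The
solar column density is about $10^{36}$ nucleons per cm$^2$. A 5.49 MeV boson cannot
break up $^4$He. Its conversion to a photon on a proton has the Thomson cross section
$2\times10^{-31}\varepsilon_p^2$ cm$^2$, and the rare heavier nuclei add little. The Sun
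is thus transparent at the couplings allowed by Table 2. Conversion on electrons, with
cross section about $10^{-25}\chi^2$ cm$^2$, is unimportant for $\chi^2<10^{-12}$, which
we assume.

SNO counted the neutrons from deuteron break-up and expressed the result as a $^8$B
neutrino flux of $(5.25\pm0.20)\times10^6$ cm$^{-2}$s$^{-1}$ \cite{SNO}. The
spectrum-averaged neutral current cross section is below $5\times10^{-43}$ cm$^2$
\cite{NSGK}. The measured rate is thus below $3\times10^{-36}$ s$^{-1}$ per deuteron.
Without subtracting any neutrino events we find
\begin{equation}
\varepsilon_1^4\,e^{-L/\ell}<5.7\times10^{-20}.
\label{sno}
\end{equation}
For $\ell\gg L$, eqs.~(\ref{sno}) and (\ref{br}) give
\begin{equation}
(\varepsilon_p-\varepsilon_n)^2<2.4\times10^{-10},\qquad
B<\frac{5\times10^{-10}}{(1-\varepsilon_n/\varepsilon_p)^2}.
\label{snob}
\end{equation}
The bosons here do not come from pions. The limit is on the coupling, and it becomes
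a limit on $B$ through (\ref{br}).

Below $2m_e$ the decay to electrons is closed. Above it, in the scheme of \cite{GK},
eq.~(\ref{len}) gives $L/\ell\leq2\times10^8\varepsilon_p^2$ for $M_X\leq4$ MeV. This
changes (\ref{snob}) by less than 3\%. The left side of (\ref{sno}) has a single
maximum as a function of $\varepsilon_p^2$, and it still violates the inequality at the
LSND bound $\varepsilon_p^2=5\times10^{-8}$. For these masses the two excluded regions
therefore join.

\section{Conclusion}

Hadronic absorption is a much more sensitive probe of a long-lived leptophobic boson
than Primakoff conversion. For $M_X\leq10$ MeV, ref.~\cite{GK} projected a sensitivity
$B\simeq3\times10^{-5}$, or $\alpha_X\simeq10^{-7}$, and NOMAD reached it. For couplings
proportional to the electric charges we obtain
\begin{equation}
B<1.0\times10^{-7},\qquad\alpha_X<4\times10^{-10}
\end{equation}
from LSND in the same mass range. From SNO, for $0.1<M_X<5$ MeV and a boson that
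reaches the Earth, we obtain
\begin{equation}
B<5\times10^{-10},\qquad\alpha_X<2\times10^{-12}.
\end{equation}
These improve on NOMAD by factors of about 300 and $6\times10^4$. For arbitrary ratios
of the vector couplings, (\ref{bebc}) improves on it by a factor of about 50.

The gain over previous direct searches lies mainly below 30 MeV, where NA62 sets no
limit. Between 60 and 110 MeV the NA62 limits on $\varepsilon_p^2$ range from about
$10^{-7}$ to $10^{-6}$ \cite{NA62}. The values in Table 2 are at the lower end of this
range, but the difference is within our uncertainties and we claim no improvement
there.

All three limits are analytic reinterpretations of published results, made without a
detector simulation. The confidence level in section 5 refers to the event count, and
the effect of the other inputs is shown there separately. A dedicated LSND analysis
could add absorption on carbon and higher energies, and should strengthen
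(\ref{lsnd}).

\begin{thebibliography}{99}
\bibitem{DI} M.I. Dobroliubov and A.Yu. Ignatiev, Phys. Lett. B206 (1988) 346;
Nucl. Phys. B309 (1988) 655.
\bibitem{CB} C. Amsler et al. (Crystal Barrel), Z. Phys. C70 (1996) 219.
\bibitem{GK} S.N. Gninenko and N.V. Krasnikov, Phys. Lett. B427 (1998) 307.
\bibitem{NOMAD} J. Altegoer et al. (NOMAD), Phys. Lett. B428 (1998) 197.
\bibitem{NA62} E. Cortina Gil et al. (NA62), JHEP 05 (2019) 182, arXiv:1903.08767;
see also arXiv:1907.12955.
\bibitem{BE} R. Barbieri and T.E.O. Ericson, Phys. Lett. B57 (1975) 270.
\bibitem{RR} E. Rrapaj and S. Reddy, Phys. Rev. C94 (2016) 045805.
\bibitem{DLP} J.A. Dror, R. Lasenby and M. Pospelov, Phys. Rev. Lett. 119 (2017)
141803; Phys. Rev. D96 (2017) 075036; M. Hostert, M. Pospelov and A. Thompson,
arXiv:2602.19479; W. Altmannshofer et al., arXiv:2601.06254.
\bibitem{BEBC} P.C. Bosetti et al., Phys. Lett. B74 (1978) 143, as quoted in the
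axion listings of the Review of Particle Physics.
\bibitem{BPR} B. Batell, M. Pospelov and A. Ritz, Phys. Rev. D80 (2009) 095024.
\bibitem{EHKT} R. Essig, R. Harnik, J. Kaplan and N. Toro, Phys. Rev. D82 (2010)
113008.
\bibitem{RS} G. Raffelt and L. Stodolsky, Phys. Lett. B119 (1982) 323.
\bibitem{DLNY} F. D'Eramo, G. Lucente, N. Nath and S. Yun, arXiv:2305.14420.
\bibitem{BHL} A. Bhusal, N. Houston and T. Li, Phys. Rev. Lett. 126 (2021) 091601.
\bibitem{SNOother} {\em Probing a light scalar boson with a few-MeV proton beam deep
underground}, arXiv:2509.03486, and references there; A. Clarke and M. Pospelov,
arXiv:2602.15960.
\bibitem{MAID} D. Drechsel, S.S. Kamalov and L. Tiator, Eur. Phys. J. A34 (2007) 69,
and the data analysed there.
\bibitem{CGLN} G.F. Chew, M.L. Goldberger, F.E. Low and Y. Nambu, Phys. Rev. 106
(1957) 1345; D. Drechsel and L. Tiator, J. Phys. G18 (1992) 449.
\bibitem{Bauer} T.H. Bauer, R.D. Spital, D.R. Yennie and F.M. Pipkin, Rev. Mod. Phys.
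50 (1978) 261.
\bibitem{LSNDosc} A. Aguilar et al. (LSND), Phys. Rev. D64 (2001) 112007.
\bibitem{LSNDpi} L.B. Auerbach et al. (LSND), Phys. Rev. Lett. 92 (2004) 091801,
hep-ex/0310060.
\bibitem{LSNDmu} L.B. Auerbach et al. (LSND), Phys. Rev. C66 (2002) 015501,
nucl-ex/0203011.
\bibitem{Ashery} D. Ashery et al., Phys. Rev. C23 (1981) 2173.
\bibitem{FC} G.J. Feldman and R.D. Cousins, Phys. Rev. D57 (1998) 3873.
\bibitem{HARP} A. Bolshakova et al., arXiv:1110.4265.
\bibitem{Ath} H.W. Atherton et al., CERN report 80-07 (1980).
\bibitem{NA27} M. Aguilar-Benitez et al., Z. Phys. C50 (1991) 405.
\bibitem{SSM} N. Vinyoles et al., Astrophys. J. 835 (2017) 202.
\bibitem{Schmid} G.J. Schmid et al., Phys. Rev. C56 (1997) 2565.
\bibitem{BL} H.A. Bethe and C. Longmire, Phys. Rev. 77 (1950) 647.
\bibitem{SNO} B. Aharmim et al. (SNO), Phys. Rev. C88 (2013) 025501.
\bibitem{NSGK} S. Nakamura, T. Sato, V. Gudkov and K. Kubodera, Phys. Rev. C63 (2001)
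034617.
\end{thebibliography}

\end{document}
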